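\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exemple}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\P}{\mathscr P}
\renewcommand{\d}{\mathrm d}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\T}{\bar T}
\newcommand{\G}{\mathscr G}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Co}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Osgood threshold for stochastic parallel transport]{The Osgood threshold for stochastic parallel transport on the Wasserstein space over a closed Riemannian manifold}
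\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider It\^o processes on the Wasserstein space over a closed Riemannian manifold whose densities are merely bounded above and below. We prove that the stochastic parallel transport exists, as an isometry, and is unique when the $W^{1,p}$ norm of the drift and the squared $W^{1,2p}$ norms of the noise coefficients grow at most like $\Theta(p)$, with $\int^\infty \d p/\Theta(p)=\infty$. Neither the drift nor the noise has to be Lipschitz. On every closed manifold of dimension at least two, and for every $\Theta$ violating this Osgood condition, we construct a curve along which a parallel field loses all its norm in finite time. Finally, we show that no unbounded $\Theta$ is admissible if the lower bound on the densities is removed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

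The Wasserstein space $\P$ over a closed Riemannian manifold $M$ carries the formal Riemannian structure found by Otto in \cite{Otto}. In \cite{Lott}, Lott computes its Levi-Civita connection and derives the equation of parallel transport. This equation is solved by Ambrosio and Gigli in \cite{AG} over the Euclidean space, and by Gigli in \cite{Gigli} over a manifold, along curves whose velocity has a time-integrable Lipschitz constant; see also \cite{DF}.

The stochastic problem is raised by Ding, Fang and Li in \cite{DFL}, where it is solved when $M$ is the circle. In \cite{Martin}, Martin proves existence and uniqueness on every closed manifold, along diffusions on the space $\P_\infty$ of smooth positive densities, for smooth driving vector fields and a smooth initial vector. His proof lifts the equation to the group of diffeomorphisms, a framework which he uses again in \cite{Martin2}.

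All these results require at least Lipschitz coefficients. This excludes basic examples: if the density $\rho$ is only bounded, the Coulomb drift $\nabla\Delta^{-1}(\rho-1)$ lies in every $W^{1,p}$, $p<\infty$, but need not be Lipschitz. For bounded solutions of the continuity equation, Sobolev regularity is enough by the theory of DiPerna and Lions \cite{DL}, and one could expect the same for parallel transport. We show that this is false, and we find the exact threshold. As in Yudovich's work \cite{Yud} on the Euler equations, it is a condition on the growth of Sobolev norms. In Section \ref{S3} we prove the main theorem.

\begin{thm}[Informal version of Theorem \ref{main}]
Let $(\mu_t)_{t\ge0}$ be an It\^o process on $\P$ with drift $Z_0$ and noise coefficients $Z_1,\dots,Z_N$, whose densities are bounded above and below. Assume that
$$
\|Z_0\|_{W^{1,p}}+\sum_{i=1}^N\|Z_i\|_{W^{1,2p}}^2\le g_t\,\Theta(p)\quad\text{for all }p\ge1,\qquad g\in L^1_{\rm loc},\qquad \int_1^\infty\frac{\d p}{\Theta(p)}=\infty .
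$$
Then every square-integrable tangent vector at $\mu_0$ has a unique stochastic parallel transport, that is, a unique solution of the parallel transport equation with constant norm. If the noise coefficients are Lipschitz, the equation has no other solution with this initial value.
\end{thm}

Lipschitz coefficients correspond to a bounded $\Theta$, whereas the theorem allows $\Theta(p)=p$ or $p\log(e+p)$. The coefficients may be arbitrary adapted processes. In the setting of \cite{Martin} we recover the transport constructed there. In Section \ref{S4} we prove that the hypotheses cannot be relaxed.

\begin{thm}[Informal version of Theorems \ref{sharp} and \ref{circle}]
If $\dim M\ge2$ and $\int_1^\infty\d p/\Theta(p)<\infty$, both existence and uniqueness fail, even for a deterministic curve of smooth densities bounded above and below. If the densities are only bounded above, the theorem fails on the circle for every unbounded $\Theta$.
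\end{thm}

Three points are left open. For non-Lipschitz noise, we prove uniqueness only among solutions whose norm never exceeds its initial value. We prove that the transport is onto only in the deterministic case. Our counterexamples have no noise, so they show that the condition is optimal as stated, but not that its noise part is optimal separately.

The proof uses no flow. A Galerkin scheme, which turns out to dissipate the norm pathwise, gives a weak solution. We regularize it with commutators in the manner of \cite{DL}; second order commutators for transport noise appear in \cite{PS,GK}. We then estimate the flux of the $L^2$ norm across the level $|u|=e^p$. This step rests on Meyers' estimate \cite{Meyers} and on the fact that a truncated gradient is almost a gradient, an idea which goes back to Iwaniec and Sbordone \cite{IS}. The main counterexample is a self-similar solution, obtained from a control problem on $SU(2,1)$. For scalar transport by non-Osgood fields, sharp counterexamples are given in \cite{CK,LLT}. A related equation, for divergence-free vector fields in an incompressible flow, is studied in \cite{Kumar,KW}.

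The article is organized as follows: Section \ref{S2} presents the setting and the equation, Section \ref{S3} contains the proof of the main theorem, and Section \ref{S4} the counterexamples. The commutator estimates are proved in Appendix \ref{App}.

\vspace{10pt}
\noindent\textbf{Notations.} The manifold $M$ is closed, connected and of dimension $m$, with normalized volume $\vol$ and curvature $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. The norms $\|\cdot\|_r$ refer to $\vol$, and $r'$ is the conjugate exponent. We write $\la X,Y\ra_\mu=\int\la X,Y\ra\,\d\mu$, with norm $\|\cdot\|_\mu$. The filtration satisfies the usual conditions and carries a Brownian motion $(W^1,\dots,W^N)$. Sums over $i$ run from $1$ to $N$. The function $\Theta:[1,\infty)\to[1,\infty)$ is nondecreasing.

\section{Geometric and stochastic setting}\label{S2}

\subsection{The projection on the tangent space}
The tangent space $\T_\mu\P$ is the closure of the smooth gradients in $L^2(\mu)$. Let $P=P_\mu$ be the orthogonal projection on it, and $P^\perp=I-P$. Let $\G_r=\{\nabla\phi:\phi\in W^{1,r}\}$. For a linear form $\sigma$ on $C^\infty(M)$, set $\|\sigma\|_{-1,r}=\sup\{|\sigma(f)|:\|\nabla f\|_{r'}\le1\}$. The first point below is Meyers' estimate.

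\begin{lem}\label{meyers}
Let $\mu=\rho\,\vol$ with $\Lambda^{-1}\le\rho\le\Lambda$. There exist $\delta\in(0,1/8)$ and $C$, depending only on $M$ and $\Lambda$, such that the following holds for $|1/r-1/2|\le2\delta$.
\begin{enumerate}
\item If $\|\sigma\|_{-1,r}<\infty$, there is a unique $Y\in\G_r$ with $\la Y,\nabla\cdot\ra_\mu=\sigma$, and $\|Y\|_r\le C\|\sigma\|_{-1,r}$. In particular, $P$ and $P^\perp$ are bounded on $L^r$.
\item Let $\mu^\eps=\rho^\eps\vol$ satisfy the same bounds, let $Y^\eps-F^\eps\in\G_r$, and put $\sigma^\eps=\la Y^\eps,\nabla\cdot\ra_{\mu^\eps}$. Then $\|Y^\eps\|_r\le C(\|F^\eps\|_r+\|\sigma^\eps\|_{-1,r})$. If $\rho^\eps\to\rho$ in measure, $F^\eps\to F$ in $L^r$ and $\sigma^\eps\to\la G,\nabla\cdot\ra_\mu$ for $\|\cdot\|_{-1,r}$, with $G\in L^r$, then $Y^\eps\to P^\perp F+PG$ in $L^r$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Hahn--Banach theorem, $\sigma=\la j,\nabla\cdot\ra_\vol$ with $\|j\|_r=\|\sigma\|_{-1,r}$. The equation reads $Y=P_\vol((1-\rho/\Lambda)Y+j/\Lambda)$. The operator $P_\vol$ is bounded on every $L^r$, $1<r<\infty$, and by interpolation its norm tends to $1$ as $r\to2$. Since $0\le1-\rho/\Lambda\le1-\Lambda^{-2}$, the contraction principle gives (1).

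The bound in (2) follows from (1). For the convergence, put $Y=P^\perp F+PG$ and apply (1), for $\mu^\eps$, to the gradient $(Y^\eps-F^\eps)-(Y-F)$, noting that $(\rho^\eps-\rho)Y\to0$ in $L^r$.
\end{proof}

\subsection{It\^o processes on $\P$}
Let $(\mu_t)_{t\ge0}$ be a continuous adapted process on $\P$, with $\mu_0$ deterministic. We call it an \emph{It\^o process} with progressively measurable coefficients $Z_0,\dots,Z_N$ if, for all $f\in C^\infty(M)$,
\begin{equation}\label{ito}
\d\int f\,\d\mu_t=\sum_i\Big(\int Z_if\,\d\mu_t\Big)\d W^i_t+\Big(\int Lf\,\d\mu_t\Big)\d t,\qquad Lf=Z_0f+\tfrac12\sum_i\nabla^2f(Z_i,Z_i).
\end{equation}
The diffusions of \cite{Martin} are the case $Z_l(t)=\bar Z_l(\mu_t)$. Geometrically the $Z_l$ should be gradients. Our positive results do not use this, and our counterexamples satisfy it. We assume that, almost surely:
\begin{enumerate}
\item[(H1)] $\mu_t=\rho_t\vol$, and $\sup_{t\le T}\|\log\rho_t\|_\infty<\infty$ for all $T$;
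\item[(H2)] $\|Z_0\|_{W^{1,p}}+\sum_i\|Z_i\|^2_{W^{1,2p}}\le g_t\Theta(p)$ for all $p\ge1$, where $g$ is progressive and locally integrable.
\end{enumerate}
In particular $\|Z_0\|_\infty+\sum_i\|Z_i\|_\infty^2\le Cg_t$. We introduce the endomorphisms
$$
B_iY=\nabla_YZ_i,\qquad AY=\nabla_YZ_0-\tfrac12\sum_iR(Y,Z_i)Z_i .
$$

\begin{exemple}
If $Z_0=\nabla\psi$, the Calder\'on--Zygmund inequality gives $\|Z_0\|_{W^{1,p}}\le Cp\|\Delta\psi\|_\infty$. Thus, for Lipschitz noise, (H2) holds with $\Theta(p)=p$ as soon as $\div Z_0\in L^1_{\rm loc}(L^\infty)$. Under (H1) this covers the Coulomb drift.

For non-Lipschitz noise, take on a flat torus $\psi=x_1x_2|\log|x||^{1/2}$ near the origin, smooth elsewhere. Let $X_s$ be the flow of $Z_1=\nabla\psi$, and $\mu_t=(X_{W_t})_*\vol$. Then $Z_0=\frac12\nabla_{Z_1}Z_1$, and $|\nabla Z_0|+|\nabla Z_1|^2\le C|\log|x||$ near the origin, so (H2) holds with $\Theta(p)=p$. Since $\Delta\psi$ is bounded, (H1) holds too.
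\end{exemple}

\noindent\textbf{Material derivatives.} A \emph{smooth It\^o process} is a function or a vector field $h$ such that $\d h=\sum_i\partial_ih\,\d W^i+\partial_0h\,\d t$ in every Sobolev space $H^k$. We set
$$
\D_ih=\partial_ih+\nabla_{Z_i}h,\qquad \D_0h=\partial_0h+\nabla_{Z_0}h+\sum_i\big(\tfrac12\nabla^2_{Z_i,Z_i}h+\nabla_{Z_i}\partial_ih\big).
$$
These are the coefficients of the covariant It\^o differential along the particles, but they make sense without a flow. For a function $h$, the It\^o product rule in $H^k\times H^{-k}$ gives
\begin{equation}\label{wentzell}
\d\int h\,\d\mu_t=\sum_i\Big(\int\D_ih\,\d\mu_t\Big)\d W_t^i+\Big(\int\D_0h\,\d\mu_t\Big)\d t .
\end{equation}
If $\Phi(Y)$ is a smooth function of $|Y|^2$, then
\begin{equation}\label{chain}
\D_i\Phi(Y)=\Phi'(Y)\D_iY,\qquad\D_0\Phi(Y)=\Phi'(Y)\D_0Y+\tfrac12\sum_i\Phi''(Y)(\D_iY,\D_iY),
\end{equation}
and polarization gives the product rule for $\la Y,Y'\ra$. Finally, differentiating $\D_if$ and $\D_0f$ in space and using the Ricci identity, we get
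\begin{equation}\label{curl}
\D_i\nabla f=\nabla\D_if-B_i^T\nabla f,\qquad\D_0\nabla f=\nabla\D_0f-A^T\nabla f-\sum_iB_i^T\D_i\nabla f .
\end{equation}

\subsection{The equation of parallel transport}
The normal operators are $\N_iY=-P^\perp(B_i^TY)$, with $P=P_{\mu_t}$; compare \cite{Gigli,Martin}. By \eqref{curl}, $\N_i\nabla f=P^\perp\nabla_{Z_i}\nabla f$.

\begin{defi}\label{def}
A \emph{parallel field} is a progressive process $u_t\in\T_{\mu_t}\P$, with $u_0$ deterministic and $\|u_t\|_{\mu_t}$ almost surely locally bounded, such that for all $f\in C^\infty(M)$,
\begin{equation}\label{weak}
\begin{split}
\d\la u,\nabla f\ra_{\mu_t}={}&\sum_i\la u,\nabla_{Z_i}\nabla f\ra_{\mu_t}\d W^i_t+\la u,\nabla_{Z_0}\nabla f\ra_{\mu_t}\d t\\
&+\frac12\sum_i\Big(\la u,\nabla^2_{Z_i,Z_i}\nabla f\ra_{\mu_t}+\la\N_iu,\N_i\nabla f\ra_{\mu_t}\Big)\d t .
\end{split}
\end{equation}
A \emph{stochastic parallel transport} is a parallel field such that, almost surely, $\|u_t\|_{\mu_t}$ is constant.
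\end{defi}

By Lemma \ref{meyers}, $\N_iu\in L^r$ for all $r<2$ and $\N_i\nabla f\in L^r$ for some $r>2$, so the last pairing makes sense. For $N=0$, \eqref{weak} is the weak form of Lott's equation used in \cite{DFL}.

\begin{rem}
Let $u$ be a smooth It\^o process of gradients, with $\xi_i=\D_iu$ and $\eta=\D_0u$. Its Stratonovich covariant differential is orthogonal to the gradients exactly when
$$
\la\xi_i,\nabla f\ra_\mu=0,\qquad\la\eta,\nabla f\ra_\mu+\tfrac12\sum_i\la\xi_i,\nabla_{Z_i}\nabla f\ra_\mu=0 .
$$
The first condition and \eqref{curl} give $\xi_i=\N_iu$. By the product rule, the two conditions are then equivalent to \eqref{weak}. Hence the transport of \cite{Martin} is a stochastic parallel transport in the above sense.
\end{rem}

\noindent\textbf{Localization.} A bounded stopping time $\tau$ is \emph{reducing} if there is a constant $\Lambda$ such that $\int_0^\tau g\,\d t\le\Lambda$ and, on $[0,\tau]$, $\Lambda^{-1}\le\rho_t\le\Lambda$ and $\|u_t\|_{\mu_t}\le\Lambda$. The last condition is omitted when no field is given. The function $t\mapsto\|\log\rho_t\|_\infty$ is lower semicontinuous, and so is
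$$
t\mapsto\|u_t\|_{\mu_t}^2=\sup_f\big(2\la u_t,\nabla f\ra_{\mu_t}-\|\nabla f\|_{\mu_t}^2\big).
$$
Hence first exit times provide reducing times increasing to infinity. Below, constants may depend on $\Lambda$, and $\delta$ is given by Lemma \ref{meyers} for $2\Lambda$.

\section{Stochastic parallel transport on $\P$}\label{S3}

This section is devoted to the proof of the following result.

\begin{thm}\label{main}
Assume (H1), (H2) and $\int_1^\infty\d p/\Theta(p)=\infty$. Let $V\in\T_{\mu_0}\P$.
\begin{enumerate}
\item There exists a stochastic parallel transport $u_t=\mathcal T_{0,t}V$ with $u_0=V$, and it depends linearly on $V$. It is the only parallel field starting from $V$ such that, almost surely, $\|u_t\|_{\mu_t}\le\|V\|_{\mu_0}$ for all $t$.
\item If moreover $\sum_i\|\nabla Z_i\|_\infty^2\le g_t$, it is the only parallel field starting from $V$.
\item Along a deterministic curve ($N=0$), $\mathcal T_{0,t}:\T_{\mu_0}\P\to\T_{\mu_t}\P$ is unitary.
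\end{enumerate}
\end{thm}

We refer to the additional hypothesis in (2) as the \emph{Lipschitz noise} case. The Osgood condition is used only in Subsection \ref{S33}.

\subsection{A dissipative Galerkin scheme}

\begin{prop}\label{exist}
There is a parallel field with $u_0=V$ and $\|u_t\|_{\mu_t}\le\|V\|_{\mu_0}$ for all $t$, almost surely.
\end{prop}

\begin{proof}
Let $E_n$ be spanned by the gradients of the first $n$ nonconstant eigenfunctions of $\Delta$. We look for $u^n_t\in E_n$ satisfying \eqref{weak} for all $\nabla f\in E_n$, where $u_0^n$ is the $L^2(\mu_0)$ projection of $V$. The Gram matrix of a basis of $E_n$ in $L^2(\mu_t)$ is a positive definite It\^o process. So this is a linear SDE for the pairings of $u^n$ with the basis, whose diffusion and drift coefficients are bounded by $C_n\sqrt g$ and $C_ng$ up to a reducing time. It has a unique solution, and $u^n$ is a smooth It\^o process.

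Put $\xi_i=\D_iu^n$ and $\eta=\D_0u^n$. Comparing \eqref{weak} with the product rule, we get for $e\in E_n$
$$
\la\xi_i,e\ra_\mu=0,\qquad\la\eta,e\ra_\mu+\sum_i\la\xi_i,\nabla_{Z_i}e\ra_\mu=\tfrac12\sum_i\la\N_iu^n,\N_ie\ra_\mu .
$$
Since $\xi_i-\nabla_{Z_i}u^n=\partial_iu^n\in E_n$, we have $\la\xi_i,\nabla_{Z_i}u^n\ra_\mu=\|\xi_i\|_\mu^2$ and $\N_iu^n=P^\perp\xi_i$. Taking $e=u^n$ gives
$$
\d\|u^n\|^2_{\mu_t}=\Big(2\la\eta,u^n\ra_\mu+\sum_i\|\xi_i\|^2_\mu\Big)\d t=\sum_i\big(\|P^\perp\xi_i\|_\mu^2-\|\xi_i\|^2_\mu\big)\d t\le0 .
$$

Hence a subsequence of $\sqrt\rho\,u^n$ converges weakly-$*$ in the progressive space $L^\infty(\Omega\times\R_+;L^2)$. Call the limit $\sqrt\rho\,u$. For almost every $(\omega,t)$, $u$ is a gradient and $\|u\|_\mu\le\|V\|_{\mu_0}$. Up to a reducing time, the integrands in \eqref{weak} are linear forms in $u$ of norm at most $C\sqrt g\|f\|_{C^3}$ and $Cg\|f\|_{C^3}$. So the integrated equation passes to the limit, for almost every $(\omega,t)$ and every $\nabla f\in\bigcup_nE_n$.

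Its right-hand side is continuous in $t$. It is therefore bounded by $\|V\|_{\mu_0}\|\nabla f\|_{\mu_t}$ for all $t$, and defines by Riesz representation a version of $u$ for which the equation and the bound hold at all times. The equation extends to all smooth $f$ by density in $C^3$.
\end{proof}

\subsection{Regularization of parallel fields}
Let $(\chi_\alpha)$ be a partition of unity subordinate to a finite atlas. Let $T_\alpha$ be the convolution, in the chart $\alpha$, with a standard mollifier $k_\eps$. For small $\eps$, define
$$
Sf=\sum_\alpha\chi_\alpha T_\alpha f,\qquad\Co_i=Z_iS-SZ_i,\qquad\Co_0=LS-SL-\sum_i\Co_iZ_i .
$$
Adjoints are taken with respect to $\vol$. The operator $S$ has a smooth nonnegative kernel, and $S1=1$. Moreover $S^*h\to h$ in $L^r$ for $h\in L^r$, $r<\infty$, and in $C^\infty$ for smooth $h$. Since $S$ is uniformly bounded on $W^{1,r'}$, it follows by density that $\sigma\circ S\to\sigma$ for $\|\cdot\|_{-1,r}$, $1<r<\infty$, whenever $\|\sigma\|_{-1,r}<\infty$. The next lemma is proved in Appendix \ref{App}.

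\begin{lem}\label{comm}
Let $1<r<s\le\infty$. There are $p<\infty$ and $C$, independent of $\eps$, such that, with $n_i=\|Z_i\|_{W^{1,p}}$ and $n_0=\|Z_0\|_{W^{1,p}}+\sum_in_i^2$,
$$
\|\Co_l^*h\|_r\le Cn_l\|h\|_s,\qquad\|\sigma\circ\Co_l\|_{-1,r}\le Cn_l\|\sigma\|_{-1,s},\qquad0\le l\le N .
$$
When the right-hand sides are finite, the left-hand sides tend to $0$ with $\eps$. If $l\ge1$ and $Z_l$ is Lipschitz, the bounds also hold with $r=s$ and $p=\infty$, and the convergence also holds for $r=s=2$.
\end{lem}

For a parallel field $u$, we set
\begin{equation}\label{xieta}
\xi_i=\N_iu,\qquad\eta=-P^\perp\Big(A^Tu+\sum_iB_i^T\xi_i\Big)+\frac12\sum_iP(B_i\xi_i).
\end{equation}
These fields play the role of the material derivatives of $u$.

\begin{prop}\label{regul}
Let $u$ be a parallel field and $\tau$ a reducing time. There are smooth It\^o processes $u^\eps$ on $[0,\tau]$ such that $u^\eps_t\to u_t$ boundedly in $L^2$ for all $t\le\tau$, and such that, for almost every $(\omega,t)$ and all $r<2$,
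$$
\D_iu^\eps\to\xi_i,\quad\D_0u^\eps\to\eta\quad\text{in }L^r,\qquad\|\D_iu^\eps\|_r^2+\|\D_0u^\eps\|_r\le C_r\,g_t .
$$
For Lipschitz noise, the statements on $\D_iu^\eps$, $i\ge1$, also hold with $r=2$. Here $\eps\to0$ along a fixed sequence.
\end{prop}

\begin{proof}
Consider the linear forms
$$
\sigma=\la u,\nabla\cdot\ra_\mu,\qquad\sigma_i=-\la B_iu,\nabla\cdot\ra_\mu,\qquad\sigma_0=\Big\la-Au+\sum_iB_i\big(B_iu-\tfrac12\xi_i\big),\nabla\cdot\Big\ra_\mu .
$$
By \eqref{curl}, and since $\la\xi_i,\N_i\nabla f\ra_\mu=-\la B_i\xi_i,\nabla f\ra_\mu$, equation \eqref{weak} reads
\begin{equation}\label{sigma}
\d\sigma(f)=\sum_i\big(\sigma(Z_if)+\sigma_i(f)\big)\d W^i+\Big(\sigma(Lf)+\sum_i\sigma_i(Z_if)+\sigma_0(f)\Big)\d t .
\end{equation}
Applying this to $Sf$, we see that \eqref{sigma} also holds for
$$
\sigma^\eps=\sigma\circ S,\qquad\sigma_i^\eps=\sigma_i\circ S+\sigma\circ\Co_i,\qquad\sigma_0^\eps=\sigma_0\circ S+\sigma\circ\Co_0+\sum_i\sigma_i\circ\Co_i .
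$$
By Lemma \ref{comm}, $\sigma_l^\eps\to\sigma_l$ for $\|\cdot\|_{-1,r}$ and every $r<2$.

Let $\rho^\eps=S^*\rho$ and $\mu^\eps=\rho^\eps\vol$. For small $\eps$ we have $(2\Lambda)^{-1}\le\rho^\eps\le2\Lambda$. Let $u^\eps$ be the gradient such that $\la u^\eps,\nabla\cdot\ra_{\mu^\eps}=\sigma^\eps$. Both $\rho^\eps$ and the density of $\sigma^\eps$ are smooth It\^o processes. The solution of this elliptic equation depends smoothly on them in high Sobolev norms, so $u^\eps$ is a smooth It\^o process. By Lemma \ref{meyers}, $u^\eps\to u$ boundedly in $L^2$.

For a smooth It\^o function $h$, the definitions give
$$
\D_iSh=S\D_ih+\Co_ih,\qquad\D_0Sh=S\D_0h+\Co_0h+\sum_i\Co_i\D_ih .
$$
Put $c_l=\Co_l^*\rho/\rho^\eps$. By Lemma \ref{comm}, $c_l\to0$ in every $L^q$, $q<\infty$. By \eqref{wentzell}, the process $\int h\,\d\mu^\eps=\int Sh\,\d\mu$ has diffusion coefficients $\int(\D_ih+c_ih)\,\d\mu^\eps$ and drift $\int(\D_0h+c_0h+\sum_ic_i\D_ih)\,\d\mu^\eps$.

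We take $h=\la u^\eps,\nabla f\ra$, expand by the product rule and \eqref{curl}, and compare with \eqref{sigma} for $\sigma^\eps$. With $\xi_i^\eps=\D_iu^\eps$ and $\eta^\eps=\D_0u^\eps$, we obtain
\begin{align*}
\sigma_i^\eps&=\la\xi_i^\eps-B_iu^\eps+c_iu^\eps,\nabla\cdot\ra_{\mu^\eps},\\
\sigma_0^\eps&=\Big\la\eta^\eps-Au^\eps+c_0u^\eps+\sum_i(c_i-B_i)(\xi_i^\eps-B_iu^\eps),\nabla\cdot\Big\ra_{\mu^\eps}.
\end{align*}
On the other hand, by \eqref{curl}, the fields $\xi_i^\eps+B_i^Tu^\eps$ and $\eta^\eps+A^Tu^\eps+\sum_iB_i^T\xi_i^\eps$ are gradients.

Let $r<2$ be close to $2$. The first identity shows that $\la\xi_i^\eps,\nabla\cdot\ra_{\mu^\eps}\to0$, so Lemma \ref{meyers}(2) gives $\xi_i^\eps\to-P^\perp B_i^Tu=\xi_i$ in $L^r$. The second identity then shows that $\la\eta^\eps,\nabla\cdot\ra_{\mu^\eps}\to\frac12\sum_i\la B_i\xi_i,\nabla\cdot\ra_\mu$, and the same lemma gives $\eta^\eps\to\eta$. The bounds follow from those of Lemmas \ref{meyers} and \ref{comm}, together with (H2).

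For Lipschitz noise, $\sigma_i^\eps\to\sigma_i$ for $\|\cdot\|_{-1,2}$ and $\|c_i\|_\infty\le C\sqrt g$. Thus $c_iu^\eps\to0$ in $L^2$, and the argument for $\xi_i^\eps$ works with $r=2$.
\end{proof}

\subsection{The flux of the norm}\label{S33}

\begin{prop}\label{energy}
Assume that $\int_1^\infty\d p/\Theta(p)=\infty$. For every parallel field $u$ and every reducing time $\tau$,
$$
\E\|u_\tau\|_{\mu_\tau}^2\ge\|u_0\|_{\mu_0}^2 .
$$
For Lipschitz noise, equality holds.
\end{prop}

\begin{proof}
\emph{Step 1: truncation.} Let $\psi$ be smooth, concave and nondecreasing on $\R_+$, with $\psi(s)=s$ for $s\le1$ and $\psi\le2$. Put $\Phi_\lambda(Y)=2\lambda^2\int_0^{|Y|/\lambda}\psi$, so that $\Phi_\lambda(Y)$ increases to $|Y|^2$ as $\lambda\to\infty$. Set
$$
w=\tfrac12\Phi_\lambda'(u),\qquad y=u-w,\qquad H=\tfrac12\Phi''_\lambda(u).
$$
Then $|w|\le\min(|u|,2\lambda)$, $|y|\le|u|\mathbf 1_{|u|>\lambda}$ and $0\le H\le I$, with $H=I$ on $\{|u|\le\lambda\}$.

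We apply \eqref{wentzell} and \eqref{chain} to $\Phi_\lambda(u^\eps)$, take expectations and let $\eps\to0$. Since $\Phi_\lambda'$ is bounded, Proposition \ref{regul} shows that the stochastic integral is a martingale and that the first order term converges. The second order term is nonnegative, and we use Fatou's lemma. Thus
\begin{equation}\label{itoineq}
\E\int\Phi_\lambda(u_\tau)\,\d\mu_\tau-\int\Phi_\lambda(u_0)\,\d\mu_0\ge\E\int_0^\tau I_\lambda\,\d t,\qquad I_\lambda=2\la w,\eta\ra_\mu+\sum_i\la H\xi_i,\xi_i\ra_\mu .
\end{equation}
For Lipschitz noise, the second order term converges too, and equality holds.

\emph{Step 2: cancellations.} Write $\xi_i=a_i+b_i$, with $a_i=\N_iw$ and $b_i=\N_iy$, and put $K=2A^T+\sum_i(2B_i^T+B_i)\N_i$. Since $\xi_i=P^\perp\xi_i$, we have $\la w,B_i\xi_i\ra_\mu=-\la a_i,\xi_i\ra_\mu$. So \eqref{xieta} gives
$$
2\la w,\eta\ra_\mu=-\la P^\perp w,Ku\ra_\mu-\sum_i\la a_i,\xi_i\ra_\mu .
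$$
As $u$ is a gradient, $P^\perp w=-P^\perp y$. Hence $I_\lambda=\sum_i\la Hb_i,b_i\ra_\mu+\mathcal R_\lambda$, where
$$
\mathcal R_\lambda=\la P^\perp y,Kw\ra_\mu-\la P^\perp w,Ky\ra_\mu+\sum_i\la(2H-I)a_i,b_i\ra_\mu-\sum_i\la(I-H)a_i,a_i\ra_\mu .
$$
Each term of $\mathcal R_\lambda$ pairs the part of $u$ below the level $\lambda$ with the part above it.

\emph{Step 3: estimate of $\mathcal R_\lambda$.} Let $[\,\cdot\,]_\alpha$ denote the norm of $L^r(\mu)$ for $1/r=1/2+\alpha$, and let $p\ge1/\delta$. As long as all indices stay in $[-2\delta,2\delta]$, H\"older's inequality, Lemma \ref{meyers} and (H2) give
$$
[\N_iY]_{\alpha+1/(2p)}\le C\sqrt{g\Theta(p)}\,[Y]_\alpha,\qquad[KY]_{\alpha+1/p}\le Cg\Theta(p)\,[Y]_\alpha,
$$
with $C$ independent of $p$. Since $I-H$ vanishes on $\{|u|\le\lambda\}$, it follows that
$$
|\mathcal R_\lambda|\le Cg\Theta(p)\Big([w]_{-\delta-1/p}\,[y]_\delta+[w]_{-\delta-1/p}^2\;\mu(|u|>\lambda)^{2\delta+1/p}\Big).
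$$
Define
$$
E(\lambda)=\int|u|^2\min\Big(\frac{|u|}\lambda,\frac\lambda{|u|}\Big)^\delta\d\mu,\qquad\vartheta=\lambda^{-2}E(\lambda).
$$
Comparing the integrands pointwise, we get $\int\min(|u|,\lambda)^r\d\mu\le\lambda^r\vartheta$ for $r\ge2+\delta$, and $\int_{|u|>\lambda}|u|^r\d\mu\le\lambda^r\vartheta$ for $r\le2-\delta$. Therefore
$$
[w]_{-\delta-1/p}\le2\lambda\vartheta^{1/2-\delta-1/p},\qquad[y]_\delta\le\lambda\vartheta^{1/2+\delta},\qquad\mu(|u|>\lambda)\le\vartheta,
$$
and so $|\mathcal R_\lambda|\le Cg\Theta(p)\lambda^2\vartheta^{1-1/p}$.

We now choose $\lambda=e^p$. Separating the cases $\vartheta\ge\lambda^{-3}$ and $\vartheta<\lambda^{-3}$, we find $\vartheta^{1-1/p}\le e^3(\vartheta+\lambda^{-3})$. Hence
$$
\E\int_0^\tau|\mathcal R_{e^p}|\,\d t\le C\,\Theta(p)\,\Gamma(p),\qquad\Gamma(p)=\E\int_0^\tau g_t\big(E_t(e^p)+e^{-p}\big)\d t .
$$

\emph{Step 4: choice of the level.} We have $\int_\R E(e^p)\,\d p=\frac2\delta\|u\|_\mu^2$, so $\Gamma$ is integrable on $[1,\infty)$. Since $1/\Theta$ is not, there are $p_n\to\infty$ with $\Theta(p_n)\Gamma(p_n)\to0$. Taking $\lambda=e^{p_n}$ in \eqref{itoineq} and using $\la Hb_i,b_i\ra_\mu\ge0$, we obtain the inequality.

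For Lipschitz noise, $\la Hb_i,b_i\ra_\mu\le g\|y\|_\mu^2$. Its integral tends to $0$ by dominated convergence, and we obtain the equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be a parallel field starting from $V$, with norm at most $\|V\|_{\mu_0}$. One exists by Proposition \ref{exist}. For $\theta>0$, let $\tau_\theta$ be the first time at which $\|u_t\|_{\mu_t}\le\|V\|_{\mu_0}-\theta$. By lower semicontinuity, this inequality holds at $\tau_\theta$ when $\tau_\theta$ is finite. Proposition \ref{energy}, applied to $\tau\wedge\tau_\theta$, gives $\mathbb P(\tau_\theta\le\tau)=0$ for every reducing time $\tau$. Hence $u$ has constant norm.

If $u'$ is another such field, so is $(u+u')/2$. All three have the same constant norm, and the parallelogram identity gives $u=u'$. In particular the whole Galerkin sequence converges, so the limit is linear in $V$. This proves (1).

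For (2), apply the equality of Proposition \ref{energy} to the difference of two parallel fields, at the times $t\wedge\tau$. For (3), apply (1) to the reversed curve: every vector of $\T_{\mu_t}\P$ is the final value of a parallel field with constant norm.
\end{proof}

\begin{rem}
On the circle, $P^\perp$ has rank one and maps $L^1$ into $L^\infty$. Then $\mathcal R_\lambda$ and $\la Hb_i,b_i\ra_\mu$ tend to $0$ by dominated convergence. So, in dimension one, all the conclusions of Theorem \ref{main} hold under (H1) and (H2) for every $\Theta$.
\end{rem}

\section{Optimality of the hypotheses}\label{S4}

In this section $N=0$, and we write $v=Z_0$.

\begin{thm}\label{sharp}
Let $m\ge2$ and $\int_1^\infty\d p/\Theta(p)<\infty$. There is a curve $(\mu_t)_{0\le t\le1}$ in $\P_\infty$, smooth on $[0,1)$, with a gradient velocity, which satisfies (H1) and (H2) with a constant $g$, and which carries a parallel field $u$ such that
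\begin{equation}\label{loss}
\|u_t\|_{\mu_t}=1\quad\text{for }t<1,\qquad u_1=0 .
\end{equation}
No parallel field starting from $u_0$ has constant norm. Along the curve run forth and back, infinitely many parallel fields of norm at most $1$ start from $u_0$.
\end{thm}

We construct a self-similar example on $\R^m$ by separation of variables, and then transfer it to $M$.

\subsection{A control problem}
For an integer $n\ge2$, put $\kappa=\sqrt{n(n+m-2)}$ and $\nu=n+m/2-1>1$. Given a function $h>0$, consider the system on $\mathbb C^3$
\begin{equation}\label{ode}
\dot\alpha=(\tfrac m2-h)\alpha+h\beta,\qquad\dot\beta+\ii\kappa\beta=hz,\qquad\dot z=(h-\tfrac m2)z+\kappa^2(\dot\alpha+\ii\kappa\alpha).
\end{equation}

\begin{lem}\label{control}
For $n$ large, there is a smooth $h:\R\to(0,\infty)$, equal to $1$ outside a compact set, such that \eqref{ode} has a nonzero solution proportional to $e^{\nu s}$ near $-\infty$ and to $e^{-\nu s}$ near $+\infty$.
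\end{lem}

\begin{proof}
In the variables $x=(\kappa\alpha,\beta,z/\kappa)$ and the time $\kappa s$, the system is $x'=\mathsf X_hx$, where
\begin{gather*}
\mathsf X_h=h\mathsf B+\mathsf C+\kappa^{-1}(\tfrac m2-h)\mathsf D,\\
\mathsf Bx=(x_2,x_3,x_2),\qquad\mathsf Cx=(0,-\ii x_2,\ii x_1),\qquad\mathsf Dx=(x_1,0,x_1-x_3).
\end{gather*}
These three fields preserve the Hermitian form $Q=|x_1-x_3|^2+|x_2|^2-|x_3|^2$, of signature $(2,1)$. For $h=1$, the characteristic exponents of \eqref{ode} are $-\ii\kappa$ and $\pm\nu$. The eigenvectors for $\pm\nu$ are null, because $Q$ is conserved. So we have to steer one null line to another.

Adding $\frac\ii3I$ to $\mathsf C$ does not change the motion of lines, and places the propagators in the connected group $SU(Q)$. This group acts transitively on null lines. Let $\mathcal S\subset SU(Q)$ be the semigroup of the propagators of smooth positive controls, on compact intervals, which equal $1$ near the endpoints. It suffices to show that $\mathcal S=SU(Q)$. We use a recurrence argument in the spirit of \cite{JS}.

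\emph{$\mathcal S$ contains open sets arbitrarily close to the identity.} In terms of matrix units, $\mathsf B=E_{12}+E_{23}+E_{32}$ and $\mathsf C=-\ii E_{22}+\ii E_{31}$. The complex Lie algebra which they generate is stable under the semisimple and nilpotent parts of $\mathrm{ad}\,\mathsf C$, that is, under $\mathrm{ad}\,E_{22}$ and $\mathrm{ad}\,E_{31}$. Decomposing $\mathsf B$ under the first, we see that it contains $E_{23}$ and $E_{12}+E_{32}$. Applying the second, we get $E_{21}$ and $E_{32}$. So it contains $\mathfrak{sl}_3(\mathbb C)$, and $\mathsf B$ and $\mathsf C+\frac\ii3I$ generate $\mathfrak{su}(Q)$.

This is an open condition. For $n$ large, the traceless parts of $\mathsf X_1$ and $\mathsf X_2$ therefore generate $\mathfrak{su}(Q)$. By Krener's theorem \cite{Krener}, the propagator of some control made of eight constant pieces, with values in $\{1,2\}$, has full rank as a function of the durations, at arbitrarily small positive durations. The rank remains full if we insert fixed, sufficiently short, smooth transitions.

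\emph{$\mathcal S$ contains an element with three distinct eigenvalues of modulus one.} Call such an element elliptic. The spectrum of an element of $U(Q)$ is invariant under $\lambda\mapsto1/\bar\lambda$, so being elliptic is an open condition.

Let $\mathsf G=e^{a\mathsf B}e^{b\mathsf C}$, with $b=3\pi/2$ and $\cosh a=1+\epsilon$, $a>0$. Using $\mathsf B^3=\mathsf B$, we find $\det\mathsf G=\ii$ and $\mathrm{tr}\,\mathsf G=2+\ii+\epsilon(1+\ii+\ii b)$. Since $\mathrm{tr}\,\mathsf G^{-1}=\overline{\mathrm{tr}\,\mathsf G}$, the characteristic polynomial of $\mathsf G$ is
$$
(\lambda-1)^2(\lambda-\ii)-\epsilon\lambda\big((1+\ii+\ii b)\lambda-(1+\ii+b)\big).
$$
Its roots are $\ii+O(\epsilon)$ and $1\pm\ii\sqrt{b\epsilon}+O(\epsilon)$. The map $\lambda\mapsto1/\bar\lambda$ permutes them and moves each by $O(\epsilon)$. For small $\epsilon$ it must fix each of them, so $\mathsf G$ is elliptic. Now $e^{(a/\kappa)\mathsf X_\kappa}e^{b\mathsf X_{1/\kappa}}\to\mathsf G$ as $n\to\infty$. For $n$ large, smoothing this control gives an elliptic element of $\mathcal S$.

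\emph{Conclusion.} By the two previous steps, $\mathcal S$ contains a nonempty open set $\mathcal O$ of elliptic elements. Moving the eigenvalues of one of them to roots of unity, we find $\mathsf F\in\mathcal O$ with $\mathsf F^k=I$ for some $k\ge2$. Then $\mathsf F^{k-1}\mathcal O\subset\mathcal S$ is a neighbourhood of $I$. By connectedness, $\mathcal S=SU(Q)$.
\end{proof}

\subsection{A self-similar parallel field on $\R^m$}
Fix $n$, $h$ and $(\alpha,\beta,z)$ as in Lemma \ref{control}. For $a=e^s$ and $\theta\in\mathbb S^{m-1}$, set
$$
r=\exp\Big(s-\int_s^\infty(h-1)\Big),\qquad\Xi(a\theta)=r\theta,\qquad X_t(x)=e^{-t}\,\Xi(e^tx).
$$
Then $\dot r=hr$, and $\Xi$ is a smooth diffeomorphism of $\R^m$. It is linear near $0$ and is the identity outside a ball. The measure $(X_t)_*\d x$ has density $\varrho(e^ty)$, where $\varrho$ is smooth, positive and equal to $1$ outside a ball. Since $\partial_tX_t(a\theta)=(h(s+t)-1)X_t(a\theta)$, the velocity is $v_t(y)=e^{-t}v_0(e^ty)$, where $v_0$ is smooth, radial and supported in an annulus.

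Let $Y$ be a real spherical harmonic of degree $n$, so that $-\Delta_{\mathbb S}Y=\kappa^2Y$. Define
$$
\phi_0(r\theta)=r\,a^{-m/2}\alpha(s)Y(\theta),\qquad\phi_t(y)=e^{(m/2-1+\ii\kappa)t}\phi_0(e^ty).
$$
Near $0$, $\phi_0$ is a multiple of the polynomial $r^nY$. Near infinity, it is a multiple of $r^{1-m/2-\nu}Y$. Let $U_t$ be the Euclidean gradient of $\phi_t$, and $F_t=\partial_tU_t+(v_t\cdot\partial)U_t$. Both are obtained from their values at $t=0$ by the scaling $U_t(y)=e^{(m/2+\ii\kappa)t}U_0(e^ty)$, and
\begin{equation}\label{decay}
|U_0(y)|+|F_0(y)|\le C(1+|y|)^{-m/2-\nu}.
\end{equation}

\begin{lem}\label{selfsim}
For all $f\in C_c^\infty(\R^m)$ and all $t$, $\int\d f(F_t)\,\varrho(e^ty)\,\d y=0$.
\end{lem}

\begin{proof}
By scaling we may take $t=0$. The first equation of \eqref{ode} gives
$$
U_t(X_t(a\theta))=e^{\ii\kappa t}a^{-m/2}\big(\beta(s+t)Y\theta+\alpha(s+t)\nabla_{\mathbb S}Y\big).
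$$
Differentiating in $t$ and using the second equation, we get
$$
F_0(r\theta)=a^{-m/2}\big(hz\,Y\theta+(\dot\alpha+\ii\kappa\alpha)\nabla_{\mathbb S}Y\big).
$$
Put $\tilde\alpha=a^{m/2}r^{-1}\int f(r\theta)Y\,\d\theta$ and $\tilde\beta=a^{m/2}\int\partial_rf(r\theta)Y\,\d\theta$. These functions are bounded and satisfy $h\tilde\beta=\dot{\tilde\alpha}+(h-\frac m2)\tilde\alpha$. Since $\d x=a^m\,\d s\,\d\theta$, the integral to be computed equals
$$
\int_\R\big(hz\tilde\beta+\kappa^2(\dot\alpha+\ii\kappa\alpha)\tilde\alpha\big)\d s=\int_\R\big(-\dot z+(h-\tfrac m2)z+\kappa^2(\dot\alpha+\ii\kappa\alpha)\big)\tilde\alpha\,\d s .
$$
It vanishes by the third equation.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\noindent\textbf{The curve.} Take normal coordinates $y$ on a small ball of $M$. Let $\chi$ be a cutoff function supported in the ball and equal to $1$ near its centre. Let $\mu_*\in\P_\infty$ be a constant multiple of $\d y$ on the ball. For $t\ge t_0$, with $t_0>0$ large, $X_t$ is the identity outside a smaller ball on which $\chi=1$. We extend it to $M$ and put $\mu_t=(X_t)_*\mu_*$.

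The densities are uniformly bounded above and below, and $\mu_t\to\mu_*$. By Gauss' lemma, $v_t$ is the Riemannian gradient of a radial function. It is bounded in $C^1$, and its support has volume $O(e^{-mt})$. Hence
\begin{equation}\label{vp}
\|v_t\|_{W^{1,p}}\le Ce^{-t/p},\qquad p\ge1,
\end{equation}
with $C$ independent of $p$.

\vspace{6pt}
\noindent\textbf{The field.} Let $\tilde u_t=\nabla(\chi\phi_t)$, where the gradient is now Riemannian. We have the following three facts: the metric is $I+O(|y|)$; $|v_t|\le Ce^{-t}$; and $\phi_t,\partial_t\phi_t,F_t$ are $O(e^{-\nu t})$ on the support of $\d\chi$. Together with \eqref{decay} and $\nu>1$, they give
$$
\|\partial_t\tilde u_t+\nabla_{v_t}\tilde u_t-\chi F_t\|_2\le Ce^{-t}.
$$
If $f\in C^\infty(M)$ has mean zero, Lemma \ref{selfsim} applied to $\chi f$ and Poincar\'e's inequality give
$$
|\la\chi F_t,\nabla f\ra_{\mu_t}|=\Big|\int f\,\d\chi(F_t)\,\d\mu_t\Big|\le Ce^{-t}\|\nabla f\|_2 .
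$$
Therefore $\|P_{\mu_t}(\partial_t\tilde u_t+\nabla_{v_t}\tilde u_t)\|_{\mu_t}\le Ce^{-t}$.

On bounded time intervals the curve is smooth, so Theorem \ref{main}, with a constant in place of $\Theta$, provides unitary maps $\mathcal T_{t_0,t}$. We extend them to complex fields. For a real parallel field $w$, \eqref{weak} gives
$$
\frac{\d}{\d t}\la w_t,\tilde u_t\ra_{\mu_t}=\la w_t,\partial_t\tilde u_t+\nabla_{v_t}\tilde u_t\ra_{\mu_t}.
$$
Hence $\mathcal T_{t_0,t}^{-1}\tilde u_t$ is Cauchy as $t\to\infty$. Its limit $V$ satisfies $\|\mathcal T_{t_0,t}V-\tilde u_t\|_{\mu_t}\le Ce^{-t}$.

By scaling, $\|\tilde u_t\|_{\mu_t}$ has a positive limit, while $\tilde u_t\to0$ weakly. Taking the real or the imaginary part of $\mathcal T_{t_0,t}V$ and normalizing, we obtain a real parallel field $u$ of norm $1$ which tends weakly to $0$.

\vspace{6pt}
\noindent\textbf{Change of time.} Put $\gamma(t)=\sum_{j\ge0}e^{-t/2^{j+1}}/\Theta(2^j)$. As $\Theta$ is nondecreasing, we have $e^{-t/p}\le\gamma(t)\Theta(p)$ for all $p\ge1$, and
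$$
\int_0^\infty\gamma(t)\,\d t=\sum_{j\ge0}\frac{2^{j+1}}{\Theta(2^j)}<\infty .
$$
We take $\int_{t_0}^t\gamma\big/\int_{t_0}^\infty\gamma\in[0,1)$ as the new time. By \eqref{vp}, the new velocity satisfies (H2) with a constant $g$. With $\mu_1=\mu_*$ and $u_1=0$, equation \eqref{weak} holds on $[0,1]$, and \eqref{loss} follows.

Any parallel field starting from $u_0$ agrees with $u$ on $[0,1)$, by Theorem \ref{main}(2). It therefore vanishes at time $1$, by \eqref{weak}. Finally, if we set $\mu_t=\mu_{2-t}$ on $[1,2]$, we can continue $u$ by $c\,u_{2-t}$ for any $c\in[-1,1]$. \qed

\subsection{Densities without a lower bound}
For $N=0$, Definition \ref{def} makes sense for arbitrary measures. The deterministic theorem of \cite{AG,Gigli} needs no assumption on the measures. The next result shows that, in that generality, its Lipschitz hypothesis cannot be weakened in our scale.

\begin{thm}\label{circle}
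Let $M=\R/\mathbb Z$ and let $\Theta$ be unbounded. There is a curve $(\mu_t)_{0\le t\le1}$ whose densities are uniformly bounded and positive almost everywhere, whose velocity is a gradient satisfying (H2) with $g=1$, and which carries a parallel field satisfying \eqref{loss}.
\end{thm}

\begin{proof}
Let $(\epsilon_j)_{j\ge1}$ be a decreasing sequence with $0<\epsilon_j\le4^{-j}$, to be chosen. Cut the circle into consecutive intervals $I_0,I_1^+,I_1^-,I_2^+,\dots$, where $I_j^\pm$ has mass $\epsilon_j^2$ and length $\epsilon_j(2^{-j}\pm x_j)$, with $|x_j|\le2^{-j-1}$. The interval $I_0$ takes the remaining mass and length. The density $\rho$ is constant on each interval, and it is uniformly bounded.

As the parameters $x_j$ vary, we identify all the spaces $L^2(\mu)$ by piecewise affine maps. The orthogonal complement of $\T_\mu\P$ consists of the fields $w$ with $(\rho w)'=0$. It is thus spanned by
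$$
\frac1\rho=e_*+\sum_jx_jd_j,\qquad d_j=\epsilon_j^{-1}\big(\mathbf 1_{I_j^+}-\mathbf 1_{I_j^-}\big),
$$
where $e_*$ is the value of $1/\rho$ at $x=0$. The vectors $e_*,d_1,d_2,\dots$ are orthogonal, $\|d_j\|_\mu^2=2$, and $\|e_*\|_\mu$ lies between two absolute positive constants.

In step $j$, we move only $(x_j,x_{j+1})$, along a loop based at $0$. The unit vector $e$ in the direction of $1/\rho$ then describes a loop on the unit sphere of $\mathrm{span}(e_*,d_j,d_{j+1})$. Let $U_t$ be parallel along this loop for the round metric. Then $U_t\perp e$ and $\dot U_t$ is a multiple of $e$, so $U_t$ satisfies \eqref{weak}.

The image of the square $[0,s]^2$, $s\le2^{-j-2}$, has a spherical area which is continuous in $s$ and comparable to $s^2$. So there are an integer $K_j$, independent of $(\epsilon_k)$, and such a square whose image has area $\pi/(2K_j)$. We go $K_j$ times around it. By the Gauss--Bonnet formula, with the right orientation, the holonomy sends $d_j$ to $d_{j+1}$.

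We perform step $j$ at constant speed during a time $2^{-j}$. The derivative of the velocity is bounded by a constant $C_j$ independent of $(\epsilon_k)$, and is supported on a set of length at most $2\epsilon_j$. Composing with rotations, which changes nothing in the above, we give the velocity mean zero. It is then a gradient, and $\|v\|_{W^{1,p}}\le2C_j(2\epsilon_j)^{1/p}$. As $\Theta$ is unbounded, this is at most $\Theta(p)$ for all $p\ge1$ if $\epsilon_j$ is small enough.

Finally, start from $U_0=d_1$. During step $j$, the component of $U_t$ along $e_*$ is $O(2^{-j})$, because $U_t\perp e$. Moreover $\int|d_j|\,\d\mu=2\epsilon_j$. Hence $\int|U_t|\,\d\mu_t\to0$ as $t\to1$, and $u_t=U_t/\sqrt2$, with $u_1=0$, is the required field.
\end{proof}

\appendix
\section{Proof of Lemma \ref{comm}}\label{App}

\noindent\textbf{Bounds.} The operators $\Co_l$ vanish on constants. By duality and Poincar\'e's inequality, it suffices to show that
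\begin{equation}\label{Wk}
\|\Co_lf\|_{W^{k,s'}}\le Cn_l\|f\|_{W^{k,r'}},\qquad k=0,1 .
\end{equation}
By density we may assume that the coefficients are smooth. Let $\Co_l^\alpha$ be defined like $\Co_l$, with $T_\alpha$ in place of $S$. The Leibniz rule gives
\begin{align*}
\Co_if&=\sum_\alpha\big((Z_i\chi_\alpha)T_\alpha f+\chi_\alpha\Co_i^\alpha f\big),\\
\Co_0f&=\sum_\alpha\Big((L\chi_\alpha)T_\alpha f+\sum_i(Z_i\chi_\alpha)\Co_i^\alpha f+\chi_\alpha\Co_0^\alpha f\Big).
\end{align*}
The factors $Z_i\chi_\alpha$ and $L\chi_\alpha$ are controlled in $W^{1,q}$ by $n_i$ and $n_0$, for $q$ as large as we wish if $p$ is large. So it is enough to treat $\Co_l^\alpha$.

In the chart, $L=b^c\partial_c+\frac12\sum_iZ_i^aZ_i^c\partial_{ac}$, with summation over $a,c$, and $b$ is controlled in $W^{1,q}$ by $n_0$. The first order part of $L$ contributes to $\Co_0^\alpha$ a commutator of the same form as $\Co_i^\alpha$, with $b$ in place of $Z_i$. Write $Z=Z_i$, $\Delta^a=Z^a(x)-Z^a(y)$ and $k=k_\eps(x-y)$, and let $k_a,k_{ac}$ be the derivatives of $k_\eps$ at $x-y$. Divergences are Euclidean, and the derivatives of $Z$ and $f$ are evaluated at $y$. Then
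\begin{equation}\label{first}
\Co_i^\alpha f(x)=\int k\,\Delta^c\partial_cf\,\d y=\int\big(k_c\Delta^c+k\,\div Z\big)f\,\d y .
\end{equation}
The remaining contribution of $Z_i$ to $\Co_0^\alpha f(x)$ is, after one and then two integrations by parts,
\begin{align}
\int k\big(\tfrac12\Delta^a\Delta^c\partial_{ac}f-\Delta^a\partial_aZ^c\,\partial_cf\big)\d y
&=\frac12\int\big(k_a\Delta^a\Delta^c+k\,\Delta^c\div Z-k\,\Delta^a\partial_aZ^c\big)\partial_cf\,\d y\label{second}\\
&=\frac12\int\Big(k_{ac}\Delta^a\Delta^c+2k_a\Delta^a\div Z+k\big((\div Z)^2-\partial_aZ^c\partial_cZ^a\big)\Big)f\,\d y .\label{third}
\end{align}
In the last step, the two terms containing second derivatives of $Z$ cancel.

To estimate the values, we use the last form of \eqref{first} and \eqref{third}. To estimate the derivatives, we differentiate in $x$ the first form of \eqref{first} and \eqref{second}. Put $y=x-\eps\zeta$. Each resulting term is an integral over $|\zeta|\le1$, with a bounded weight, of $f(y)$ or $\partial f(y)$ multiplied by one or two factors among $\partial Z(x)$, $\partial Z(y)$ and $\Delta/\eps$. For fixed $\zeta$, each such factor has $L^p(\d x)$ norm at most $C\|Z\|_{W^{1,p}}$. The inequalities of H\"older and Minkowski give \eqref{Wk}. For Lipschitz $Z_i$, formula \eqref{first} holds directly and the factors are bounded, so we may take $r=s$.

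\vspace{6pt}
\noindent\textbf{Convergence.} We may assume $s<\infty$. For smooth coefficients, $\Co_l^*$ is a finite sum of operators $D_1S^*D_2$, where $D_1,D_2$ are smooth differential operators and $\sum D_1D_2=0$. Indeed, $\Co_l$ vanishes when $S$ is replaced by the identity. Hence $\Co_l^*h\to0$ in $C^\infty$ for smooth $h$. If $\sigma=\la j,\nabla\cdot\ra_\vol$ with $j$ smooth, then $\sigma(\Co_lf)=-\int f\,\Co_l^*(\div j)\,\d\vol$, so $\|\sigma\circ\Co_l\|_{-1,r}\to0$.

The operators $\Co_l$ are sums of terms which are linear or quadratic in the coefficients, and each term obeys the uniform bounds above. By polarization, they depend continuously on the coefficients in $W^{1,p}$, uniformly in $\eps$. The convergence thus extends by density to general coefficients, $h$ and $\sigma$. Finally, for Lipschitz $Z_i$ and $r=s=2$, we approximate $h$ and $j$ in $L^2$ by bounded functions, to which the previous case applies. \qed

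\end{document}
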